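\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\modal}[1]{\langle #1 \rangle}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Lmu}{\mathcal{L}_\mu}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MSOae}{\mathrm{MSO}^{\mathrm{ae}}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The Bisimulation-Invariant Properties of\\ Labelled Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Janin--Walukiewicz theorem for \emph{labelled Markov processes (LMP)}: a property definable in monadic second-order logic with linear comparisons of probabilities is invariant under bisimulation if and only if it is definable in the probabilistic $\mu$-calculus with the same comparisons. This holds in ZFC over arbitrary measurable spaces, for each of the competing notions of bisimilarity. It also holds when both invariance and definability are restricted to countable processes. We further prove the van Benthem--Rosen theorem: over finite, countable or arbitrary LMP, the invariant first-order properties are exactly the Boolean combinations of formulas of the usual probabilistic modal logic.
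\end{abstract}

\section{Introduction}
There are two senses in which a modal logic may characterize bisimulation. The first concerns states: two of them are bisimilar exactly when they satisfy the same formulas. The second concerns properties: whatever can be said in a much richer language, without telling bisimilar states apart, can already be said in the modal logic. Only the second guarantees that no specification has been left out.

For labelled Markov processes (LMP) the first sense is well understood. Desharnais, Edalat and Panangaden \cite{DEP} proved that a small logic $\calL$ characterizes bisimilarity over analytic spaces, and Danos et al.\ \cite{coco} showed that it characterizes \emph{event} bisimilarity over every measurable space. S\'anchez Terraf \cite{ST} found that in general it does not characterize \emph{state} bisimilarity, that spans of zig-zag morphisms need not compose, and that the characterization is unprovable in ZFC for $\boldsymbol\Delta^1_2$ spaces. Pachl and S\'anchez Terraf \cite{PST} later recovered the positive results for universally measurable spaces.

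For transition systems, the second sense is the subject of two classical theorems. Modal logic is the bisimulation-invariant fragment of first-order logic (van Benthem \cite{vB}; Rosen \cite{Rosen} for finite systems). The $\mu$-calculus is the bisimulation-invariant fragment of monadic second-order logic, or MSO (Janin and Walukiewicz \cite{JW}; Colcombet, Doumane and Kuperberg \cite{CDK} for finite systems).

Much less is known about probabilistic systems. The coalgebraic van Benthem--Rosen theorem of Schr\"oder, Pattinson and Litak \cite{SPL} yields, for discrete Markov chains, only an \emph{infinitary} formula of bounded depth. Wild et al.\ \cite{WSPK} obtained an approximation theorem for a real-valued logic. Enqvist, Seifan and Venema \cite{ESV} proved the Janin--Walukiewicz theorem for functors that admit an ``adequate uniform construction'', and probability distributions are not among their examples. As far as we know, neither theorem was available for the two-valued logics of Markov chains, let alone for continuous state spaces.

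In this paper we prove both. The invariant fragment of MSO is the probabilistic $\mu$-calculus, over all LMP (Theorem~\ref{th:general}) and over countable ones (Theorem~\ref{th:countable}). Both logics are allowed to compare rational linear combinations of transition probabilities. The invariant fragment of first-order logic with probability thresholds is $\calL$ with negation (Theorem~\ref{th:fo}). In contrast with the characterization studied in \cite{ST}, these statements need no regularity of the state space, no axioms beyond ZFC, and no choice among the notions of bisimilarity.

There are two obstacles. Janin and Walukiewicz copy every successor infinitely often, so that MSO can no longer count. But copying a probabilistic transition divides its weight, and MSO can inspect sums of the resulting weights. In a countable process these atoms cannot be removed. We deal with them by using invariance a second time, on a coupling of two processes (Lemma~\ref{l:grouping}). In a continuous process the atoms can be removed, but then strategies must be measurable, and quantifiers over states detect null sets. We first work modulo null sets. We then enlarge the $\sigma$-algebra until choices made below a null set of states can be glued together freely (Proposition~\ref{p:counting}).

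The paper is organized as follows. Section~\ref{sec:background} introduces the processes and the logics. Section~\ref{sec:automata} carries Walukiewicz's automata \cite{Wal} over to measurable trees. Arbitrary measurable spaces are treated in Section~\ref{sec:general}, countable ones in Section~\ref{sec:countable}, and first-order logic in Section~\ref{sec:fo}. The last section lists the cases that remain open.

\section{Background}\label{sec:background}
\subsection{Labelled Markov processes}
We fix a finite nonempty set $L$ of labels. An \emph{LMP} consists of a measurable space $S$ and a subprobability kernel $\tau_a$ on $S$ for each $a\in L$. A \emph{model} is an LMP together with an initial state $s$ and a \emph{valuation}, which assigns measurable sets to finitely many set variables. The valuation \emph{at} a state is the set of variables true there. Finite and countable models carry the power set as their $\sigma$-algebra.

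\begin{definition}
A \emph{zig-zag} $f:M\to M'$ is a measurable map that preserves the initial state and the valuation at each state, and satisfies $\tau_a(x,f^{-1}(Z))=\tau'_a(f(x),Z)$ for all $a$, $x$ and measurable $Z$. A property is \emph{invariant} over a class of models if $M$ and $M'$ agree on it whenever they belong to the class and there is a zig-zag $M\to M'$.
\end{definition}

A zig-zag makes the two initial states bisimilar in the sense of spans, of state bisimulations, and of event bisimulations. The last notion is the coarsest, and it amounts to a cospan of zig-zags \cite{coco,MST}. So over the class of all models, invariance under any one of the three notions is equivalent to invariance as defined above.

For a word $w\in L^*$ let $\tau_w$ be the composite kernel, where the empty word gives the Dirac kernel. Put
\[ m_s := \sum_{w\in L^*}(2|L|)^{-|w|}\,\tau_w(s,\cdot). \]
The terms \emph{null}, \emph{conull} and \emph{almost every} refer to the finite measure $m_s$ of the initial state, unless another measure is indicated. We have
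\begin{equation}\label{eq:null}
m_s(N)=0\ \Longrightarrow\ s\notin N \text{ and } m_x(N)=0 \text{ for almost every } x.
\end{equation}
A measurable set $C$ is \emph{absorbing} if $\tau_a(x,S\setminus C)=0$ for all $x\in C$ and $a\in L$. An absorbing set that contains $s$ is conull. Conversely, if $N$ is null, then $\{x:m_x(N)=0\}$ is absorbing, contains $s$, and is disjoint from $N$.

Let $\alg_s$ be the algebra of measurable sets modulo $m_s$-null sets. It is a complete Boolean algebra, every join is attained on a countable subfamily, and every strictly increasing well-ordered chain is countable.

\subsection{The logics}
The \emph{probabilistic $\mu$-calculus} $\Lmu$, with the linear modalities of \cite{FHM,KP}, is given by
\[ \phi \ \equiv\ \top \mid X \mid \neg\phi \mid \phi_1\land\phi_2 \mid \textstyle\sum_i c_i\modal{a_i}\phi_i\geq c \mid \mu X.\phi , \]
where $c_i$ and $c$ are rational. In $\mu X.\phi$, every free occurrence of $X$ must be \emph{positive}, that is, it must lie under an even number of negations and negative coefficients. We use the customary abbreviations, including $\nu X.\phi$, and write $\mathsf{A}\phi$ for $\sum_a\modal{a}\neg\phi\leq 0$. The logic $\calL$ is generated by $\top$, $\land$ and the modalities $\modal{a}\phi\geq q$. We write $\calL^\neg$ for its extension by variables and negation.

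A formula denotes an element $\sem{\phi}_s$ of $\alg_s$. The modality denotes
\[\textstyle \{x:\sum_i c_i\,\tau_{a_i}(x,\sem{\phi_i}_s)\geq c\},\]
and $\mu$ denotes the least fixed point in $\alg_s$. We write $s\models\phi$ if $s\in\sem{\phi}_s$. All of this is well defined by \eqref{eq:null}, and on countable models it is the usual semantics.

\begin{lemma}\label{l:basic}
Let $\phi\in\Lmu$.
\begin{enumerate}
\item $\phi$ is invariant over the class of all models.
\item If $Z$ represents $\sem{\phi}_s$, then it represents $\sem{\phi}_x$ for almost every $x$. In particular, for almost every $x$ we have $x\models\phi$ if and only if $x\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
A zig-zag $f$ sends $m_s$ to $m_{s'}$. We show by induction on $\phi$, for all valuations at once, that $f^{-1}$ maps $\sem{\phi}_{s'}$ to $\sem{\phi}_s$, and that the second item holds. The Boolean and modal steps are immediate.

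For $\mu X.\phi$, take representatives $Z_\alpha$ of the iterates, with unions at limit stages, up to a countable stage at which they stabilize. Apply the inductive hypothesis to the countably many valuations $X:=Z_\alpha$. For the first item, it shows that the sets $f^{-1}(Z_\alpha)$ are the iterates in the domain of $f$. For the second, together with \eqref{eq:null}, it shows that the $Z_\alpha$ represent the iterates in $\alg_x$ for almost every $x$. In both cases the iteration stabilizes by the same stage.
\end{proof}

The logic $\MSO$ has quantifiers over states and over measurable sets, the Boolean connectives, and the atomic formulas
\[\textstyle x=y,\qquad x\in X,\qquad \sum_i c_i\,\tau_{a_i}(x,X_i)\geq c. \]
A formula with one free state variable, which stands for the initial state, defines a property of models.

We also need an auxiliary logic $\MSOae$ that ignores null sets. Its atomic formulas are $s\in X$ and $\Box\lambda$. Here $\lambda$ is a Boolean combination of variables and inequalities $\sum_i c_i\modal{a_i}X_i\geq c$, and $\Box\lambda$ says that $\lambda$ holds almost everywhere. The logic is closed under Boolean connectives and quantifiers over measurable sets.

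\begin{lemma}\label{l:inclusions}
In expressive power, $\Lmu\subseteq\MSOae\subseteq\MSO$. The last two logics coincide on countable models all of whose states are reachable.
\end{lemma}
\begin{proof}
By induction on $\phi$, the statement $Y=\sem{\phi}_s$ can be written in $\MSOae$. For a least fixed point, say that $Y$ is a pre-fixed point which is contained, almost everywhere, in every other one. Next, $\Box\lambda$ holds if and only if $\lambda$ holds throughout some absorbing set containing $s$, and this is an $\MSO$ statement. Finally, in a reachable countable model there are no nonempty null sets, so states can be treated as minimal nonempty sets.
\end{proof}
We will therefore use formulas of $\Lmu$ freely inside $\MSOae$, also under $\Box$.

\subsection{Systems of fixed-point equations}
Let $Q$ be a finite set. A \emph{one-step operator} $F$ maps tuples $\bar Z=(Z_q)_{q\in Q}$ of measurable sets to measurable sets, in such a way that $x\in F(\bar Z)$ implies $x\in F(\bar Z')$ whenever $\tau_a(x,Z_q\setminus Z'_q)=0$ for all $a$ and $q$. A \emph{system} consists of one-step operators $F_q$ ($q\in Q$) and priorities $\Omega:Q\to\{0,\dots,d\}$. Its \emph{solution} is the element
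\[ W:=\nu Z_0.\,\mu Z_1.\,\nu Z_2\cdots\ \bigl(F_q(Z_{\Omega(q)})\bigr)_{q\in Q} \]
of $\alg_s^Q$, where $Z_0,\dots,Z_d$ range over $\alg_s^Q$. If each $F_q$ is given by a formula that is positive in $\bar Z$, then each $W_q$ is defined by a formula of $\Lmu$, by Beki\v{c}'s principle \cite{AN}.

A sequence in $Q$ is \emph{even} if the least priority that occurs infinitely often is even. The next lemma is the signature argument of Streett and Emerson \cite{SE}, carried out in $\alg_s$.

\begin{lemma}\label{l:signatures}
Fix representatives of the sets $W_q$.
\begin{enumerate}
\item For each $x\in W_q$ there are \emph{target sets} $Z^{x,q}_{q'}\subseteq W_{q'}$ ($q'\in Q$) such that $x\in F_q(\bar Z^{x,q})$ for almost every such $x$. Whenever $x_{n+1}\in Z^{x_n,q_n}_{q_{n+1}}$ for all $n$, the sequence $(q_n)$ is even.
\item For each $x\notin W_q$ there are \emph{dual target sets} $Y^{x,q}_{q'}\subseteq S\setminus W_{q'}$ such that $x\notin F_q\bigl((S\setminus Y^{x,q}_{q'})_{q'}\bigr)$ for almost every such $x$. Whenever $x_{n+1}\in Y^{x_n,q_n}_{q_{n+1}}$ for all $n$, the sequence $(q_n)$ is not even.
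\end{enumerate}
All these sets are measurable, and they depend on $x$ only through a measurable map with countable range.
\end{lemma}
\begin{proof}
A \emph{signature} is a tuple $\gamma$ of countable ordinals indexed by the odd numbers $\leq d$. Write $\delta\prec_p\gamma$ if the restriction of $\delta$ to the indices $\leq p$ is lexicographically below that of $\gamma$, where equality is allowed exactly when $p$ is even.

Let $H_p(Z_0,\dots,Z_p)$ be the expression in the scope of the binder of $Z_p$. Define $Z_0^\gamma,\dots,Z_d^\gamma$ successively. For even $p$, $Z_p^\gamma$ is the greatest fixed point of $H_p(Z_0^\gamma,\dots,Z_{p-1}^\gamma,\cdot)$. For odd $p$, it is the $\gamma_p$-th iterate of this map from below, where the $\alpha$-th iterate is the join of the images of all earlier ones. Put $U^\gamma:=H_d(Z_0^\gamma,\dots,Z_d^\gamma)$.

By downward induction on $p$, $H_p(Z_0^\gamma,\dots,Z_p^\gamma)$ is the join of those $U^\delta$ for which $\delta$ agrees with $\gamma$ at the indices $\leq p$. Hence
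\[\textstyle W=\bigvee_\gamma U^\gamma,\qquad Z_p^\gamma\leq\bigvee\{U^\delta:\delta\prec_p\gamma\}. \]
Joins are attained on countable subfamilies. So by closing off in $\omega$ steps we find a countable nonempty set $\Gamma$ such that these relations persist when $\gamma$ and $\delta$ are restricted to $\Gamma$.

For $x\in W_q$, let $\sigma_q(x)$ be the lexicographically least $\gamma\in\Gamma$ with $x\in U_q^\gamma$. On the null set where there is none, use a fixed signature. The sets
\[ Z^{x,q}_{q'}:=\{y\in W_{q'}:\sigma_{q'}(y)\prec_{\Omega(q)}\sigma_q(x)\} \]
then satisfy $x\in F_q(\bar Z^{x,q})$ almost everywhere on $W_q$. Suppose the least priority $p$ recurring along a sequence as in the statement were odd. Then the restrictions of the signatures to the indices $\leq p$ would eventually never increase, and would decrease infinitely often. This is impossible.

For the second item, apply the first one to the dual operators with priorities $\Omega+1$. The solution of that system is the complement of $W$.
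\end{proof}

A set of real vectors is \emph{semilinear} if it is a finite Boolean combination of half-spaces with rational coefficients. By Fourier--Motzkin elimination, every set that is first-order definable in $(\R,+,<,1)$ is semilinear, effectively, and semilinear relations have semilinear choice functions.

Let $J$ be a finite set and let $Z_j$ ($j\in J$) be measurable. A \emph{fractional assignment to $\bar Z$ at $x$} is a family of measurable functions $g_{a,j}:S\to[0,1]$ such that $\sum_j g_{a,j}=1$ for each $a$, and $g_{a,j}$ vanishes $\tau_a(x,\cdot)$-almost everywhere outside $Z_j$. Its \emph{mass vector} $r\in\R^{L\times J}$ is given by $r_{a,j}=\int g_{a,j}\,d\tau_a(x,\cdot)$.

\begin{lemma}\label{l:nabla}
For each semilinear $P\subseteq\R^{L\times J}$ there is a formula $\nabla P(\bar Z)$ of $\Lmu$, positive in $\bar Z$, which holds at $x$ if and only if some fractional assignment to $\bar Z$ at $x$ has its mass vector in $P$.
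\end{lemma}
\begin{proof}
Apply the supply--demand form of Hall's theorem to the finitely many cells determined by $\bar Z$. It shows that a vector $r\geq 0$ is such a mass vector if and only if, for all $a\in L$ and $U\subseteq J$,
\[\textstyle \sum_{j\in J} r_{a,j}=\tau_a(x,S),\qquad \sum_{j\in U}r_{a,j}\leq\tau_a\bigl(x,\bigcup_{j\in U}Z_j\bigr). \]
Write $P$ as a finite union of solution sets of systems of strict and weak inequalities, and eliminate $r$ from each system. Elimination forms only nonnegative combinations of inequalities. So the terms $\tau_a(x,\bigcup_{j\in U}Z_j)$ occur only on the larger side, with nonnegative coefficients.
\end{proof}

\section{Automata on measurable trees}\label{sec:automata}
We use two kinds of trees. A \emph{countable tree} is a countable model whose states form a tree, rooted at the initial state, in which each node other than the root receives exactly one transition of positive probability, and receives it from its parent. Every countable model is the codomain of a zig-zag from a countable tree, its unravelling.

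Let $D:=L\times S\times[0,1]$. The \emph{diffuse tree} over a state $s$ of an LMP has as its nodes the finite sequences over $D$, with the product $\sigma$-algebra on each level. Let $\last(x)$ be the $S$-component of the last entry of $x$, and let it be $s$ at the root. Under the label $a$, the node $x$ moves to $x^\frown(a,y,u)$, where $y$ has law $\tau_a(\last(x),\cdot)$ and $u$ is independent and uniformly distributed. We allow any measurable valuation on a diffuse tree. If we pull back the valuation of a model $M$, we obtain a model $M^*$ and a zig-zag $\last:M^*\to M$.

In both kinds of trees, the children of a node form a finite measure space, partitioned by the labels. \emph{One-step formulas} speak about this space. Their atomic formulas are ``the valuation at the present node is $v$'' and the rational linear inequalities between masses of the form ``$a$-labelled children in $t$'', where $t$ is a Boolean combination of set variables. They are closed under Boolean connectives and quantifiers over measurable sets of children.

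\begin{lemma}\label{l:one-step}
On diffuse trees, each one-step formula is equivalent to a quantifier-free one that can be computed from it. In a tree of either kind, given measurable sets $\bar Z$, the nodes that satisfy a one-step formula $\exists\bar Y\,\theta(\bar Z,\bar Y)$ form a measurable set, and some measurable $\bar Y$ is a witness at all of them simultaneously.
\end{lemma}
\begin{proof}
For countable trees this is clear, since distinct nodes have disjoint sets of children.

In a diffuse tree, divide the children into cells according to their label and to $\bar Z$. The mass of a cell $c$ is a measurable function of the node $x$. Let $r(x)$ be a measurable function with values between $0$ and that mass. Put a child $x^\frown(a,y,u)\in c$ into $Y$ when the children of $x$ in $c$ with last coordinate $\leq u$ have mass at most $r(x)$. Then $Y$ is measurable. The last coordinate has a continuous distribution, so $Y\cap c$ has mass exactly $r(x)$ at every $x$.

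Hence a set quantifier amounts to a quantifier over one real number per cell, which can be eliminated. Witnesses are obtained by taking $r(x)$ from a semilinear choice function.
\end{proof}

\begin{definition}
An \emph{automaton} $\calN$ consists of a finite set $Q$, a set $I\subseteq Q$, priorities $\Omega$, and one-step formulas $\theta_q$ ($q\in Q$) about a colouring of the children by $Q$. A \emph{run} on a tree is a measurable colouring $\rho$ of the nodes by $Q$, with $\rho(s)\in I$, for which there is a conull set $C$ such that every $x\in C$ satisfies $\theta_{\rho(x)}$, and $\rho$ is even along every infinite path from the root that stays in $C$.
\end{definition}

The \emph{system of $\calN$} on a tree has priorities $\Omega$. Its operator $F_q(\bar Z)$ is the set of nodes whose children can be coloured so that $\theta_q$ holds and almost every child of colour $q'$ lies in $Z_{q'}$. This is a one-step operator by Lemma~\ref{l:one-step}.

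\begin{prop}\label{p:automata}
For every formula of $\MSOae$ one can compute an automaton such that, for trees of both kinds, the following are equivalent: the tree satisfies the formula; the automaton has a run; the solution of its system has $s\in W_q$ for some $q\in I$.
\end{prop}
\begin{proof}
We first construct a complement $\bar\calN$ of a given automaton $\calN$. A \emph{trace} of a sequence $R_1,R_2,\dots$ of binary relations on $Q$ is a sequence $(q_n)$ with $q_0\in I$ and $(q_{n-1},q_n)\in R_n$ for all $n\geq1$. By McNaughton's theorem \cite{GTW}, some deterministic parity word automaton accepts exactly the sequences of relations that have no even trace. Let $e_0$ be its initial state, and write $e\cdot R$ for its transitions.

The states of $\bar\calN$ are the triples $(A,e,R)$, where $A\subseteq Q$, $e$ is a state of the word automaton, and $R\subseteq Q\times Q$. The priority of a triple is that of $e$, and the initial state is $(I,e_0,\emptyset)$. The one-step formula of $(A,e,R)$ says two things:
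\begin{itemize}
\item almost every child has a colour of the form $(R'[A],\,e\cdot R',\,R')$;
\item for each $q\in A$, the node is not in $F_q(\bar Z)$, where $Z_{q'}$ is the set of children whose relation $R'$ omits $(q,q')$.
\end{itemize}

\emph{(a) If $s\in W_q$ for some $q\in I$, then $\calN$ has a run.} Put $\rho(s):=q$ and proceed level by level. At a node $x\in F_{\rho(x)}(\bar Z^{x,\rho(x)})$, colour the children by a witness of this fact, and at other nodes use a fixed colour. Only countably many tuples of target sets occur, so Lemma~\ref{l:one-step} makes $\rho$ measurable. By induction on the level, almost every node $x$ lies in $W_{\rho(x)}$, has a witness and, unless it is the root, belongs to the target set of its parent for the colour $\rho(x)$. Paths of such nodes are even by Lemma~\ref{l:signatures}.

\emph{(b) If $s\notin W_q$ for all $q\in I$, then $\bar\calN$ has a run.} Give each child $y$ of a node $x$ the relation
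\[ R(y):=\{(q,q'):x\notin W_q \text{ and } y\in Y^{x,q}_{q'}\}, \]
and compute the components $A$ and $e$ from the root downwards. This colouring is measurable, and $x\notin W_q$ for all $q\in A(x)$. By Lemma~\ref{l:signatures}, the one-step formulas hold almost everywhere and no path has an even trace.

\emph{(c) $\calN$ and $\bar\calN$ do not both have runs.} Suppose they do, and let $\rho$ be the run of $\calN$. Take an absorbing conull set $C$ that is good for both runs. Let $x\in C$ satisfy $\rho(x)\in A(x)$, as the root does. Since $\rho$ satisfies $\theta_{\rho(x)}$ at $x$, the children $y$ with $(\rho(x),\rho(y))\in R(y)$ have positive mass. So one of them lies in $C$ and has correctly updated components $A$ and $e$. In particular $\rho(y)\in A(y)$. Repeating this, we obtain a path in $C$ along which $\rho$ is an even trace, although the word automaton accepts. This is a contradiction.

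Claims (a)--(c) give the equivalence of the last two conditions in the statement, and closure under negation. For an atomic formula, use the valuations as states, all with priority $0$. Require each node to be coloured by its own valuation, and check $s\in X$ through $I$, or $\lambda$ through the one-step formulas. Disjunction is handled by the disjoint union of automata.

For $\exists X$, replace each $\theta_q$ by the disjunction of its two versions in which $X$ is true, respectively false, at the present node. A run of the old automaton is a run of the new one. Given a run $\rho$ of the new one, let $X$ be the measurable set of nodes $x$ at which the first version of $\theta_{\rho(x)}$ holds. Then $\rho$ is a run of the old one.
\end{proof}

\begin{corollary}\label{c:diffuse}
For every formula $\Phi$ of $\MSOae$ one can compute a formula $\Phi^\circ\in\Lmu$ that is equivalent to $\Phi$ on all diffuse trees.
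\end{corollary}
\begin{proof}
By Lemma~\ref{l:one-step}, at a node with valuation $v$ the formula $\theta_q$ says that the vector of masses of labels and colours lies in a semilinear set $P_{q,v}$. By the cutting argument in the proof of that lemma, colourings and fractional assignments give the same mass vectors. So $F_q(\bar Z)$ is defined by $\bigvee_v(v\land\nabla P_{q,v}(\bar Z))$, which is positive in $\bar Z$. Let $\Phi^\circ$ define $\bigcup_{q\in I}W_q$.
\end{proof}

The next corollary is familiar for discrete semantics (cf.\ \cite{CKP}).

\begin{corollary}\label{c:fmp}
Satisfiability of $\Lmu$ over arbitrary models is decidable, and every satisfiable formula has a finite model with rational probabilities.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:basic}, a formula is satisfiable if and only if its automaton has a run on some diffuse tree. Consider the following parity game on $Q$. At $q$, the first player picks a valuation $v$ and a vector $r\geq 0$ in $P_{q,v}$ with $\sum_{q'}r_{a,q'}\leq1$ for each $a$. The second player picks $q'$ with $r_{a,q'}>0$ for some $a$, and loses if there is none. Only the support of $r$ matters, so this is a finite game that can be computed, and $r$ may be taken rational.

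A run gives the first player a winning strategy from a state in $I$: she follows nodes of an absorbing conull set that is good for the run. Conversely, a positional winning strategy \cite{GTW} defines a finite model $M$ whose states are elements of $Q$, and $\last$ is a run on $M^*$.
\end{proof}

\section{Arbitrary measurable spaces}\label{sec:general}
Corollary~\ref{c:diffuse} already settles the case of $\MSOae$, since an invariant formula holds in $M$ if and only if it holds in $M^*$. Quantifiers over states need a further construction, because they can ask for a condition to hold at \emph{every} node.

The \emph{forest} over an LMP $\mathbf S$ has a root for each pair $(y,k)\in S\times\mathbb N$, and above that root it has the nodes of the diffuse tree over $y$. The nodes $n$ levels above a node $x$ are identified with $D^n$, which carries the $n$-step measure from $x$, summed over all words of labels. We declare a set $Y$ of nodes to be measurable if, for all $x$ and $n\geq 1$, the section
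\[ \{z\in D^n : x^\frown z\in Y\} \]
is measurable for the \emph{completion} of that measure. The kernels are the completions of those of the diffuse trees.

This is an LMP. Indeed, given $Y$, $x$ and $n$, enclose the section of $Y$ at level $n+1$ above $x$ between two product-measurable sets with null difference. Then $z\mapsto\tau_a(x^\frown z,Y)$ lies between two measurable functions on $D^n$ that agree almost everywhere. The following facts are now immediate.
\begin{itemize}
\item The map $\last$ is a zig-zag onto $\mathbf S$, when the valuation is pulled back.
\item Finite sets of nodes are measurable, and $m_x(\{y\})=0$ for $y\neq x$. This is because fixing a coordinate in $[0,1]$ defines a null set.
\item Taking sections above $x$ identifies $\alg_x$, with its modal operations, with the measure algebra of the diffuse tree over $\last(x)$.
\end{itemize}
By the last fact, $\Phi$ and $\Phi^\circ$ are equivalent at every node of a forest, under every measurable valuation.

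A \emph{counting statement} $\#\psi\geq k$, where $\psi\in\Lmu$, says that at least $k$ nodes satisfy $\psi$. We read state variables as variables for singletons.

\begin{prop}\label{p:counting}
For every $\MSO$ formula one can compute a Boolean combination of counting statements that is equivalent to it in all forests.
\end{prop}
\begin{proof}
Atomic formulas and the statement ``$X$ is a singleton'' have this form. So it is enough to eliminate a quantifier $\exists Y$.

Every Boolean combination of counting statements is a disjunction of statements of the following kind. There are mutually exclusive and exhaustive formulas $\psi_1,\dots,\psi_m$, numbers $k_i$, and a set $I\subseteq\{1,\dots,m\}$, and the statement is
\begin{equation}\label{eq:count}
\#\psi_i\geq k_i \text{ for } i\in I,\qquad \#\psi_i=k_i \text{ for } i\notin I.
\end{equation}
Put
\[\textstyle \chi:=\bigvee_{i\in I}\psi_i,\qquad \psi_i':=\bigl(\exists Y\,(\psi_i\land\Box\mathsf A\chi)\bigr)^\circ . \]
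Here $\Box\mathsf A\chi$ says that $\chi$ holds at almost every proper descendant. We claim that some measurable $Y$ satisfies \eqref{eq:count} if and only if:
\begin{quote}
$(*)$ there is a function $h$ from the nodes to $\{1,\dots,m\}$, not necessarily measurable, such that $x\models\psi'_{h(x)}$ for all $x$, and $h^{-1}(i)$ has at least $k_i$ elements for $i\in I$ and exactly $k_i$ elements for $i\notin I$.
\end{quote}
This will finish the proof. Indeed, $(*)$ depends only on how many nodes satisfy each Boolean combination of the $\psi_i'$, counted up to $1+\sum_i k_i$.

Suppose $Y$ satisfies \eqref{eq:count}, and let $h(x)$ be the index $i$ with $x\models\psi_i$. Only finitely many nodes fail $\chi$. By Lemma~\ref{l:basic}(2), every node satisfies $\Box\mathsf A\chi$, and so $(*)$ holds.

Conversely, let $h$ be as in $(*)$. Let $E$ be a finite set consisting of all nodes with $h(x)\notin I$ and, for each $i\in I$, of $k_i$ nodes with $h(x)=i$. For every node $x$ choose a measurable set $Y^x$ such that $x\models\psi_{h(x)}\land\Box\mathsf A\chi$ under $Y:=Y^x$. By Lemma~\ref{l:basic}(2) there is an absorbing set $C^x$ containing $x$, all of whose other members lie outside $E$ and satisfy $\chi$ under $Y:=Y^x$.

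Define the \emph{owner} $o(y)$ of a node $y$ by recursion. A root owns itself. If the parent of $y$ has owner $x$, then $o(y):=x$ when $y\in C^x$, and $o(y):=y$ otherwise. Put
\[ Y:=\{y : y\in Y^{o(y)}\}. \]
Let $y$ be any node and let $x:=o(y)$. Then $y\in C^x$. Since $C^x$ is absorbing, for $m_y$-almost every descendant of $y$ the whole path from $y$ to that descendant stays in $C^x$, and all such descendants have owner $x$. So the sections of $Y$ and $Y^x$ above $y$ agree outside null sets. As $y$ was arbitrary, $Y$ is measurable. Moreover, $y$ satisfies the same formulas of $\Lmu$ under $Y$ as under $Y^x$.

Each $y\in E$ owns itself, and therefore satisfies $\psi_{h(y)}$. Every other node satisfies $\chi$: either it owns itself and $h(y)\in I$, or it belongs to $C^x\setminus\{x\}$ for its owner $x$. Hence \eqref{eq:count} holds.
\end{proof}

\begin{theorem}\label{th:general}
An $\MSO$ formula is invariant over the class of all models if and only if it is equivalent, over that class, to a formula of $\Lmu$. The latter can be computed from the former, and every formula of $\Lmu$ arises in this way.
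\end{theorem}
\begin{proof}
The ``if'' part and the last assertion are Lemmas~\ref{l:basic} and~\ref{l:inclusions}. Let $\Phi$ be invariant. Let $\mathbf J$ be a sum of countably many finite LMP with valuations, in which every satisfiable formula of $\Lmu$ in the free set variables of $\Phi$ holds at some state. Given a model $M$, let $T$ be the forest over $M\oplus\mathbf J$, with initial node $s_0:=(s,0)$. There are zig-zags
\[ M\longrightarrow M\oplus\mathbf J\longleftarrow T, \]
so $M$ and $T$ agree on $\Phi$ and on all formulas of $\Lmu$.

By Proposition~\ref{p:counting}, $\Phi$ is equivalent in $T$ to a Boolean combination of statements $\#\psi\geq k$ with $k\geq 1$. Here $\psi$ may mention the variable $R$ that denotes $\{s_0\}$. At every node other than $s_0$, $\psi$ is equivalent to $\psi[\bot/R]$. If $\psi[\bot/R]$ is satisfiable, then infinitely many roots satisfy it, and the statement is true. Otherwise the statement is false for $k\geq2$, and for $k=1$ it says that $s_0$ satisfies
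\[ \bigl(\exists R\,(R\land\Box\mathsf A\neg R\land\psi)\bigr)^\circ . \]
These replacements do not depend on $M$, and they are effective by Corollary~\ref{c:fmp}. They turn $\Phi$ into a formula of $\Lmu$ that is equivalent to it in $T$, and hence in $M$.
\end{proof}

\begin{corollary}
If two $\MSO$ formulas are invariant over all models and agree on the finite models with rational probabilities, then they agree on all models. Equivalence of invariant $\MSO$ formulas is decidable.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{th:general} with Corollary~\ref{c:fmp}.
\end{proof}

\section{Countable processes}\label{sec:countable}
A formula that is invariant over countable models need not be invariant over all models, since it may assert the existence of atoms. So Theorem~\ref{th:general} does not cover Markov chains, and we cannot pass to diffuse trees. In this section all models are countable, and we may assume that all their states are reachable.

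A \emph{fan} is a countable set whose elements carry a label and a positive weight. The \emph{edges} of a state $x$ are the pairs $(a,y)$ with $\tau_a(x,\{y\})>0$. They form a fan $E_x$, and we write $w(\cdot)$ for weights. The truth of a one-step formula at a node depends only on the valuation at that node and on its coloured fan. A \emph{refinement} of $E_x$ is a fan with a label-preserving map to $E_x$, such that the weights in the fibre over each edge $e$ add up to $w(e)$.

\begin{definition}
A \emph{grouping} of $M$ is a partition of each $E_x$ into \emph{groups}, each of which has a single label. Its \emph{width} is the supremum of the number of groups at a state. A \emph{variant} of $M$ for this grouping is a countable tree $U$ with a map $\pi:U\to M$ such that:
\begin{enumerate}
\item $\pi$ preserves the initial state and the valuation at each node;
\item if $(a,u')$ is an edge of $u$, then $(a,\pi u')$ is an edge of $\pi u$;
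\item for each group $g$ at $\pi u$, the edges of $u$ that are sent into $g$ have total weight $w(g)$.
\end{enumerate}
\end{definition}
So a variant may redistribute the probability within each group, at infinitely many nodes at once. In general it is not bisimilar to $M$.

\begin{lemma}\label{l:grouping}
Let $\Phi$ be an $\MSO$ formula that is invariant over countable models. One can compute a number $K$ such that every countable model $M$ has a grouping of width at most $K$, all of whose variants agree with $M$ on $\Phi$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $M\models\Phi$, and at the end take the larger of the two bounds. By Lemma~\ref{l:inclusions} and Proposition~\ref{p:automata}, there is an automaton $\calN$ for $\neg\Phi$ on countable trees.

Define a system on $M$ with the states and priorities of $\calN$. Let $x\in F_q(\bar Z)$ if some refinement of $E_x$ has a colouring that satisfies $\theta_q$, for the valuation at $x$, such that an element over $(a,y)$ has colour $q'$ only if $y\in Z_{q'}$. Let $W$ be the solution.

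Suppose that $s\in W_q$ for some $q\in I$. Choosing at each step a coloured refinement that witnesses $x\in F_q(\bar Z^{x,q})$, we build a countable tree with a zig-zag to $M$ and a run of $\calN$. This contradicts invariance. Hence $s\notin W_q$ for all $q\in I$.

Put
\[ R(x,y):=\{(q,q'):x\notin W_q\text{ and }y\in Y^{x,q}_{q'}\}, \]
and group the edges $(a,y)$ of $x$ according to $a$ and $R(x,y)$. The width is at most $K:=|L|\,2^{|Q|^2}$.

Let $U$ be a variant, and suppose that $U\models\neg\Phi$. We couple the edges of $U$ with those of $M$, independently within each group. This is the coupling that underlies the construction of semi-pullbacks \cite{Edalat}. Precisely, let $e$ be an edge of $u$ that is sent into the group $g$ at $\pi u$. Replace $e$ by copies $(e,e')$, one for each $e'\in g$, with weights
\[ w(e)\,w(e')/w(g). \]
Each copy leads to the same node as $e$. Unravel the result to a tree $U'$, and let $\pi':U'\to M$ be induced by $\pi$.

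Summing over $e'$ shows that there is a zig-zag $U'\to U$. By invariance $U'\models\neg\Phi$, so $\calN$ has a run $\rho$ on $U'$. Summing over $e$ shows that the map $(e,e')\mapsto e'$ makes the fan of each node $u$ of $U'$ a refinement of $E_{\pi'u}$.

Let $u$ be a node of $U'$, put $x:=\pi'u$ and $q:=\rho(u)$, and suppose that $x\notin W_q$. This holds at the root. By Lemma~\ref{l:signatures}(2), some child $u'$ of $u$, reached through $(e,e')$ with $e'=(a,y)$, satisfies $y\in Y^{x,q}_{\rho(u')}$. The edges $(a,y)$ and $(a,\pi'u')$ belong to the same group. Therefore $\pi'u'\in Y^{x,q}_{\rho(u')}$ as well, and we can continue from $u'$. We obtain a path along which $\rho$ is not even, which is a contradiction.
\end{proof}

\begin{theorem}\label{th:countable}
An $\MSO$ formula is invariant over countable models if and only if it is equivalent, over countable models, to a formula of $\Lmu$. The latter can be computed from the former.
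\end{theorem}
\begin{proof}
Let $\Phi$ be invariant. Take $K$ from Lemma~\ref{l:grouping}, and let $\calN$ be an automaton for $\neg\Phi$ on countable trees. Put
\[ J:=\mathcal P(Q)\times\{1,\dots,K\},\qquad n:=K\,|J|^{|Q|}. \]
For $q\in Q$ and a valuation $v$, let $P_{q,v}$ be the set of vectors $r\in\R^{L\times J}$ with the following property:
\begin{quote}
Take any fan with at most $n$ elements, and any map from it to $J$ under which the $a$-labelled elements sent to $j$ have total weight $r_{a,j}$. Then for every colouring of the fan that satisfies $\theta_q$ for the valuation $v$, there is an element that is sent to some $(B,i)$ and has its colour in $B$.
\end{quote}
On fans of bounded size, set quantifiers are finite disjunctions. So $P_{q,v}$ is first-order definable in $(\R,+,<,1)$, and hence semilinear. Consider the system with priorities $\Omega+1$ and operators
\[ G_q(\bar Z):=\bigvee_v\Bigl(v\land\nabla P_{q,v}\bigl(({\textstyle\bigwedge_{q'\in B}}Z_{q'})_{(B,i)\in J}\bigr)\Bigr). \]
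These are positive in $\bar Z$. Let $W$ be the solution, and let $\psi\in\Lmu$ define $\bigcap_{q\in I}W_q$. We show that $\Phi$ and $\psi$ agree on every countable model $M$. Fix a grouping of $M$ as in Lemma~\ref{l:grouping}.

\emph{If $M\models\psi$ then $M\models\Phi$.} For $x\in W_q$, fix a fractional assignment that witnesses $x\in G_q(\bar Z^{x,q})$. It gives each edge $e$ of $x$ a probability distribution $p_q(e,\cdot)$ on $J$. For $x\notin W_q$, choose these distributions arbitrarily.

We build a variant $U$ from the root downwards. At a node over $x$, consider each group $g$ and each $\bar\jmath=(j_q)_{q}\in J^Q$ for which
\[ \sum_{e\in g}w(e)\prod_{q\in Q}p_q(e,j_q)>0. \]
Create one child with this weight and with the label of $g$. Send it to the endpoint of an edge $e$ that contributes a positive term to the sum. Summing over $\bar\jmath$ shows that $U$ is a variant. Each node has at most $n$ children. If $x\in W_q$ and $v$ is the valuation at $x$, the map that sends a child to its coordinate $j_q$ has its mass vector in $P_{q,v}$. Moreover, a child with $j_q=(B,i)$ lies over a state in $Z^{x,q}_{q'}$ for all $q'\in B$.

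Suppose that $\calN$ has a run $\rho$ on $U$. Let $u$ be a node over $x$ with $q:=\rho(u)$ and $x\in W_q$. The root is such a node. By the definition of $P_{q,v}$, some child $u'$ lies over a state in $Z^{x,q}_{\rho(u')}$. Repeating this, we obtain a path along which $\rho$ is even for $\Omega+1$, and so not for $\Omega$. This is impossible. Hence $U\models\Phi$, and therefore $M\models\Phi$.

\emph{If $M\models\neg\psi$ then $M\models\neg\Phi$.} We build a variant together with a run of $\calN$. Colour the root by some $q\in I$ with $s\notin W_q$. Suppose that a node over $x$ has colour $q$, where $x\notin W_q$, and let $v$ be the valuation at $x$. Let $g_1,g_2,\dots$ be the groups at $x$, and put
\[ B_i:=\{q' : \text{no edge of } g_i \text{ ends in } Y^{x,q}_{q'}\}. \]
Sending all of $g_i$ to $(B_i,i)$ is one of the assignments allowed in the definition of $G_q\bigl((S\setminus Y^{x,q}_{q'})_{q'}\bigr)$. Since $x$ is not in this set, the mass vector of the assignment is not in $P_{q,v}$.

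So there is a fan, with a colouring that satisfies $\theta_q$, which is divided into parts indexed by the groups. The $i$-th part has the label and the total weight of $g_i$, and its colours lie outside $B_i$. Use this fan as the set of children. Send an element of the $i$-th part with colour $q'$ to the endpoint of an edge of $g_i$ that ends in $Y^{x,q}_{q'}$. That endpoint is not in $W_{q'}$, so the construction continues.

The result is a variant. By Lemma~\ref{l:signatures}(2), its colouring is not even for $\Omega+1$ along any infinite path, so it is a run of $\calN$. Hence the variant satisfies $\neg\Phi$, and so does $M$.
\end{proof}

The same proofs apply to countable \emph{finitely branching} models, if all fans are taken to be finite.

\section{First-order properties}\label{sec:fo}
At the first-order level we can treat finite models too, and we can dispense with linear combinations. Let FO be first-order logic with equality and unary predicates for the valuation, extended by the quantifiers $\modal{a}_q(x;\,y.\alpha)$ for rational $q\in[0,1]$. Such a formula says that some measurable set of states $y$ satisfying $\alpha$ has $\tau_a(x,\cdot)$-measure at least $q$. On discrete models this is the probabilistic instance of the predicate logic of \cite{SPL}, and it contains $\calL^\neg$.

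\begin{theorem}\label{th:fo}
Let $\mathcal M$ be the class of finite models, of countable models, or of all models. An FO formula with one free variable is invariant over $\mathcal M$ if and only if it is equivalent over $\mathcal M$ to a formula of $\calL^\neg$.
\end{theorem}
\begin{proof}
The ``if'' part is Lemma~\ref{l:basic}. Let $\alpha$ be invariant.

\emph{All models.} Take $\mathbf J$ as in Theorem~\ref{th:general}. Replace $M$ by $(M\oplus\mathbf J)\times[0,1]$, where each transition chooses the second coordinate uniformly and independently. This preserves $\alpha$ and all formulas of $\calL^\neg$. We claim that on models of this form, every FO formula is equivalent to a Boolean combination of equalities and formulas $\psi(x_i)$ with $\psi\in\calL^\neg$.

Argue by induction, splitting into cases according to the statements that do not involve the quantified variable $y$. For $y$ different from the parameters, the matrix then says $\psi(y)$ for a single $\psi\in\calL^\neg$. If $\psi$ is satisfiable, it holds at infinitely many states. So $\exists y$ reduces to the satisfiability of $\psi$ and to the instances at the parameters. The parameters lie in a measurable set that is null for every transition. So the probability quantifier reduces to $\modal{a}\psi\geq q$. This proves the claim, and with it this case.

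\emph{Finite or countable models.} We first bound the depth, by Otto's locality argument \cite{Otto} as used in \cite{SPL}. Let $k$ be the quantifier depth of $\alpha$, counting both kinds of quantifiers. Put $r_0:=0$, $r_{j+1}:=3r_j+1$ and $\ell:=r_k$. Let $M_0$ be the unravelling of $M$ cut at depth $\ell$. Let $M_1$ be the same tree, except that the nodes at depth $\ell$ move into a separate copy of $M$. Form the sum of $k+1$ copies of each, and measure distances in the undirected graph of positive transitions.

In this sum, two tuples of length at most $k+1-j$ with isomorphic $r_j$-neighbourhoods satisfy the same formulas of depth $j$. This follows by induction on $j$. A witness within distance $2r_{j-1}+1$ of the tuple is transported by the isomorphism. Any other witness is replaced by its copy in a summand that the other tuple does not meet. For a probability quantifier, the isomorphism matches the successors of corresponding elements and preserves their weights. The roots of $M_0$ and $M_1$ have isomorphic $r_k$-neighbourhoods. By invariance, $M$ and $M_0$ therefore agree on $\alpha$.

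It remains to make the formula finite. Define the \emph{$0$-type} of a state to be its valuation. Its \emph{$(j+1)$-type} consists of its valuation and of the truth values of the statements
\[ \tau_a(x,\{y:\text{the $j$-type of $y$ is in }\Theta\})\geq q, \]
where $a\in L$, $\Theta$ is a set of $j$-types, and $q$ is a threshold occurring in $\alpha$. There are finitely many $j$-types, and each is defined by a formula of $\calL^\neg$.

Let $C$ be a finite LMP with layers $0,\dots,\ell$, where layer $j$ has one state for each $j$-type realized in $\mathcal M$. The states of layer $0$ have no transitions. For each $(j+1)$-type, fix a state that realizes it, and give each $j$-type the same probabilities as that state does. Valuations are read off from the types.

There is a zig-zag from $M_0$ to the layered model $M\times\{0,\dots,\ell\}$, in which transitions lower the layer by one and the initial state is $(s,\ell)$. We transform this model into $C$, one layer at a time. Layer $0$ is mapped into layer $0$ of $C$ by a zig-zag. Suppose that the layers up to $j$ have been replaced by those of $C$. Give each state $(x,j+1)$ the transitions of the state of $C$ that corresponds to the $(j+1)$-type of $x$. No comparison $\tau_a(\cdot,Z)\geq q$ changes, for any set $Z$ of states and any threshold $q$ of $\alpha$. So the truth value of $\alpha$ does not change. After this step, mapping each $(x,j+1)$ to its type is a zig-zag.

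We end in $C$, with the $\ell$-type of $s$ as the initial state. So the truth of $\alpha$ in $M$ depends only on that type, and $\alpha$ is equivalent to a finite disjunction of $\ell$-types.
\end{proof}

\section{Conclusions \& Open Problems}
We have identified the bisimulation-invariant fragments of first-order and monadic second-order logic on labelled Markov processes. Whether the logic $\calL$ determines the state bisimilarity class of a state depends on the base space and on set theory \cite{ST}. The corresponding question about definable properties has the same answer over Markov chains as over arbitrary measurable spaces, and that answer is provable in ZFC. Three cases are not settled by our arguments.

The first concerns thresholds. If an invariant $\MSO$ formula uses only atomic formulas of the form $\tau_a(x,X)\geq q$ or $\tau_a(x,X)>q$, our theorems translate it into $\Lmu$. But the elimination of quantifiers may introduce genuine linear combinations. We do not know whether threshold modalities suffice, as they do in Theorem~\ref{th:fo}.

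The second is the analogue of Theorem~\ref{th:countable} for finite models, which would be the probabilistic counterpart of \cite{CDK}. Our proof applies invariance to infinite trees.

The third is the class of standard Borel models. This class is closed under $M\mapsto M^*$, so Corollary~\ref{c:diffuse} gives the characterization for $\MSOae$. For full $\MSO$, however, Proposition~\ref{p:counting} glues uncountably many choices together, and this uses a $\sigma$-algebra that is not countably generated. Is every $\MSO$ formula that is invariant over standard Borel models equivalent, over them, to a formula of $\Lmu$? In view of \cite{ST}, the answer might depend on axioms beyond ZFC.

\begin{small}
\begin{thebibliography}{99}
\bibitem{AN} A.~Arnold, D.~Niwi\'nski, \emph{Rudiments of $\mu$-calculus}, North-Holland, 2001.
\bibitem{vB} J.~van Benthem, \emph{Modal Correspondence Theory}, PhD thesis, University of Amsterdam, 1976.
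\bibitem{CKP} C.~C\^{\i}rstea, C.~Kupke, D.~Pattinson, EXPTIME tableaux for the coalgebraic $\mu$-calculus, \emph{Log. Methods Comput. Sci.} 7(3) (2011).
\bibitem{CDK} T.~Colcombet, A.~Doumane, D.~Kuperberg, Tree algebras and bisimulation-invariant MSO on finite graphs, \emph{ICALP} 2025.
\bibitem{coco} V.~Danos, J.~Desharnais, F.~Laviolette, P.~Panangaden, Bisimulation and cocongruence for probabilistic systems, \emph{Inform. and Comput.} 204 (2006).
\bibitem{DEP} J.~Desharnais, A.~Edalat, P.~Panangaden, Bisimulation for labelled Markov processes, \emph{Inform. and Comput.} 179 (2002).
\bibitem{Edalat} A.~Edalat, Semi-pullbacks and bisimulation in categories of Markov processes, \emph{Math. Structures Comput. Sci.} 9 (1999).
\bibitem{ESV} S.~Enqvist, F.~Seifan, Y.~Venema, An expressive completeness theorem for coalgebraic modal $\mu$-calculi, \emph{Log. Methods Comput. Sci.} 13(2) (2017).
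\bibitem{FHM} R.~Fagin, J.~Halpern, N.~Megiddo, A logic for reasoning about probabilities, \emph{Inform. and Comput.} 87 (1990).
\bibitem{GTW} E.~Gr\"adel, W.~Thomas, T.~Wilke (eds.), \emph{Automata, Logics, and Infinite Games}, LNCS 2500, Springer, 2002.
\bibitem{JW} D.~Janin, I.~Walukiewicz, On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic, \emph{CONCUR} 1996.
\bibitem{KP} C.~Kupke, D.~Pattinson, On modal logics of linear inequalities, \emph{Advances in Modal Logic} 8 (2010).
\bibitem{MST} M.~S.~Moroni, P.~S\'anchez Terraf, A classification of bisimilarities for general Markov decision processes, arXiv:2401.09273.
\bibitem{Otto} M.~Otto, Modal and guarded characterisation theorems over finite transition systems, \emph{Ann. Pure Appl. Logic} 130 (2004).
\bibitem{PST} J.~Pachl, P.~S\'anchez Terraf, Semipullbacks of labelled Markov processes, \emph{Log. Methods Comput. Sci.} 17(2) (2021).
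\bibitem{Rosen} E.~Rosen, Modal logic over finite structures, \emph{J. Logic Lang. Inform.} 6 (1997).
\bibitem{ST} P.~S\'anchez Terraf, Unprovability of the logical characterization of bisimulation, \emph{Inform. and Comput.} 209 (2011).
\bibitem{SPL} L.~Schr\"oder, D.~Pattinson, T.~Litak, A van Benthem/Rosen theorem for coalgebraic predicate logic, \emph{J. Logic Comput.} 27 (2017).
\bibitem{SE} R.~Streett, E.~A.~Emerson, An automata theoretic decision procedure for the propositional mu-calculus, \emph{Inform. and Comput.} 81 (1989).
\bibitem{Wal} I.~Walukiewicz, Monadic second-order logic on tree-like structures, \emph{Theoret. Comput. Sci.} 275 (2002).
\bibitem{WSPK} P.~Wild, L.~Schr\"oder, D.~Pattinson, B.~K\"onig, A modal characterization theorem for a probabilistic fuzzy description logic, \emph{IJCAI} 2019.
\end{thebibliography}
\end{small}
\end{document}
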